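\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{A short proof of the Caffarelli-Kohn-Nirenberg inequalities for block-radial functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the weighted Sobolev inequalities of Skrzypczak and Tintarev for block-radial functions. The proof rests on one integration by parts, Gagliardo's lemma and H\"older's inequality, and it treats all exponents and any number of blocks at once. The constants are explicit. For example,
$$
\int_{\R^2\times\R^2}\frac{|u|^2}{|y|\,|z|}\,dy\,dz\le 8\int_{\R^2\times\R^2}|\nabla u|^2\,dy\,dz .
$$
When only one block has dimension greater than one, the original statement is false at one pair of exponents. We prove it in every other case, and we determine exactly where the constant is uniform in the exponents.
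\end{abstract}

\section{Introduction}

\subsection{Subject of the paper}

Write the points of $\R^N=\R^{\gamma_1}\times\dots\times\R^{\gamma_m}$ as $x=(x_1,\dots,x_m)$, and put $r_i=|x_i|$. We always assume $1<m<N$. Skrzypczak and Tintarev \cite{ST} studied inequalities of Caffarelli-Kohn-Nirenberg type \cite{CKN} in which $|x|$ is replaced by the geometric mean
$$
r_\gamma=r_1^{\sigma_1}\cdots r_m^{\sigma_m},\qquad \sigma_i=\frac{\gamma_i-1}{N-m},\qquad \sigma_1+\dots+\sigma_m=1 .
$$
Their main theorem \cite[Theorem 3]{ST} concerns functions that are radial in each block. It bounds a weighted $L^p$-norm by $\|\nabla u\|_q$ for all $p$ between $q$ and the Sobolev exponent of dimension $m$. The case $p=q$ is an inequality of Hardy type, and the limit $p\to\infty$ is an analogue of the estimate of Strauss \cite{Strauss}.

The argument in \cite{ST} starts with two blocks and $q=2$, where it uses polar coordinates in a quadrant, a substitution defined by a differential equation, and the asymptotics of the resulting potential. Further lemmas treat $q>2$, more blocks, and $q<2$. The case $p>q$ relies on an extension theorem and a dyadic decomposition. Capacities and iterated rearrangements are then used to enlarge the class of functions.

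Here a single lemma replaces all these steps. We use two properties of the weight: $\sum_i\sigma_i/r_i\ge 1/r_\gamma$, and every power $r_\gamma^b$ is monotone in each $r_i$. The first gives an $L^1$-inequality of Hardy type. The second gives an $L^1$-inequality of Sobolev type whose constant does not depend on $b\in\R$. We apply both to one power of $|u|$, and the theorem follows by comparing three Lebesgue norms.

The tools are classical. Applying an $L^1$-inequality to a power of $|u|$ is the method of Gagliardo \cite{Gag} and Nirenberg \cite{Nir}. For Hardy inequalities by integration by parts see \cite{Mit}, and for the combination with the arithmetic-geometric mean inequality on an orthant see \cite{KBT}. The iteration that makes the constant independent of $p$ is Moser's \cite{Moser}. The second bound in \eqref{H} below is obtained as in \cite[Lemma 4]{ST}.

Apart from \cite{ST}, the closest work concerns monomial weights. Following Cabr\'e and Ros-Oton \cite{CR}, Castro \cite{Castro} gave an elementary proof of Hardy-Sobolev inequalities with two such weights. Balogh, Guti\'errez and Krist\'aly \cite{BGK} extended his result by optimal transport. These results overlap with Theorem~\ref{thm:CKN}, and for $b>0$ the $L^1$-inequalities behind Lemma~\ref{lem} are essentially special cases of them. Their hypotheses, however, require $q<N$ and $b\ge0$, with $b$ as in \eqref{sb}, so they do not give the whole theorem. For powers of a single $r_i$ see \cite[Section 2.1]{Mazya}, and for fractional inequalities with products of such powers see \cite{MS}.

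\subsection{Block-radial spaces - definitions and notation}

Number the blocks so that $\gamma_i\ge2$ for $i\le k$ and $\gamma_i=1$ for $i>k$. Then $k\ge1$, and $\sigma_i=0$ for $i>k$. Put
$$
n=N-m+1=1+\sum_{i\le k}(\gamma_i-1),\qquad m'=\frac m{m-1},\qquad Y=\bigcup_{i\le k}\{r_i=0\}.
$$
If $k=1$ then $n=\gamma_1$. If $k\ge2$ then $n\ge\gamma_i+1$ for every $i$.

A function is \emph{block-radial} if it is invariant under $SO(\gamma_1)\times\dots\times SO(\gamma_m)$. The subscript $\gamma$ marks spaces of such functions. As in \cite{ST}, the spaces $\dot H^{1,q}(\R^N)$, $\dot H^{1,q}_\gamma(\R^N)$ and $\dot H^{1,q}_{0,\gamma}(\R^N)$ are the completions in the norm $\|\nabla u\|_q$ of
$$
C_0^\infty(\R^N),\qquad C^\infty_{0,\gamma}(\R^N),\qquad C^\infty_{0,\gamma}(\R^N\setminus Y),
$$
respectively. The inequalities below pass to completions and are homogeneous in $u$. It therefore suffices to prove them for test functions with $\|\nabla u\|_q=1$.

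We call a pair $(p,q)$ \emph{admissible} if
$$
1\le q\le p<\infty,\qquad \frac1q-\frac1p\le\frac1m .
$$
The last condition is void for $q\ge m$, and it means $p\le \frac{qm}{m-q}$ for $q<m$. A fraction with zero denominator is read as $+\infty$.

\subsection{Organization of the paper and main results}

Section 2 contains the lemma, and Section 3 derives the following statements from it. The theorems and the corollary are numbered as their counterparts in \cite{ST}. The Appendix comments on two passages of that paper.

\begin{thm}\label{thm:H}
Let $1\le q<\infty$, with $q\ne n$ if $k=1$. Then
\begin{equation}\label{H}
H=\min\left\{\frac{\sqrt k\,q}{|q-n|},\ \prod_{i\le k}\Big(\frac q{|q-\gamma_i|}\Big)^{\sigma_i}\right\}
\end{equation}
is finite, and every $u\in C_0^\infty(\R^N\setminus Y)$ satisfies
\begin{equation}\label{Hardy}
\int_{\R^N}\frac{|u|^q}{r_\gamma^q}\,dx\le H^q\int_{\R^N}|\nabla u|^q\,dx .
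\end{equation}
If $k\ge2$, then $H\le 2n\sqrt k$ for all $q$.
\end{thm}

No symmetry is assumed here. For small $q$ the function need not vanish near $Y$ either.

\begin{thm}\label{thm:H2}
Let $1\le q\le\min_{i\le k}\gamma_i$, with $q\ne n$ if $k=1$. Then \eqref{Hardy} holds for every $u\in\dot H^{1,q}(\R^N)$.
\end{thm}

The next statement is the main theorem. We write its constant as a $q$th power, as is done in \cite[Theorem 1 and Corollary 1]{ST}.

\begin{thm}\label{thm:CKN}
Let $(p,q)$ be admissible, with $(p,q)\ne(n,n)$ if $k=1$. There is $K<\infty$ such that every $u\in\dot H^{1,q}_{0,\gamma}(\R^N)$ satisfies
\begin{equation}\label{CKN}
\left(\int_{\R^N}\left(\frac{|u|}{r_\gamma^{N(\frac1p-\frac1q)+1}}\right)^pdx\right)^{q/p}\le K^q\int_{\R^N}|\nabla u|^q\,dx .
\end{equation}
One constant $K$ serves any set of admissible pairs whose closure in $[1,\infty]^2$ contains neither $(\infty,m)$ nor, if $k=1$, the point $(n,n)$.

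For $q<\min_{i\le k}\gamma_i$ the same assertions hold on $\dot H^{1,q}_\gamma(\R^N)$. If in addition $p\le q^*=\frac{qN}{N-q}$, they hold on $\dot H^{1,q}(\R^N)$.
\end{thm}

Thus for $k\ge2$ the constant $K^q$ is uniform in $q$ for each $p$, and it is uniform in $p$ for each $q\ne m$. Moreover, $K$ is uniform in both exponents on $\{|q-m|\ge\delta\}$ for each $\delta>0$. For $k=1$ the same is true outside any neighbourhood of $(n,n)$.

\begin{corollary}\label{cor}
Let $m<q<N$. Every $u\in\dot H^{1,q}_\gamma(\R^N)$ is continuous outside $Y$, and
\begin{equation}\label{Strauss}
\sup_{\R^N\setminus Y} r_\gamma^{N-q}|u|^q\le K^q\int_{\R^N}|\nabla u|^q\,dx
\end{equation}
with $K=K(\gamma,q)$. On $\dot H^{1,q}_{0,\gamma}(\R^N)$ the constant $K$ is uniform for $q\ge m+\delta$.
\end{corollary}

The two exceptional points in Theorem~\ref{thm:CKN} do not appear in the statement in \cite{ST}. Neither can be removed.

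\begin{prop}\label{prop}
{\rm(i)} Let $k=1$. Then \eqref{CKN} fails on $C^\infty_{0,\gamma}(\R^N\setminus Y)$ for $p=q=n$, and its best constant tends to infinity as $(p,q)\to(n,n)$.

{\rm(ii)} For every $\gamma$, the best constant in \eqref{CKN} tends to infinity as $(p,q)\to(\infty,m)$.
\end{prop}

Part (i) is the familiar failure of Hardy's inequality in the critical codimension. It also accounts for the exclusion in Theorems~\ref{thm:H} and~\ref{thm:H2}.

\section{Preliminary estimates}

We use Gagliardo's lemma \cite{Gag} in the following form. If $g_1,\dots,g_m\ge0$ are measurable functions on $\R^m$ and $g_i$ does not depend on $t_i$, then
\begin{equation}\label{Gag}
\int_{\R^m}\prod_{i=1}^m g_i^{\frac1{m-1}}\,dt\le\prod_{i=1}^m\|g_i\|_{L^1(\R^{m-1})}^{\frac1{m-1}} .
\end{equation}

For a fixed $q$ put
$$
U=r_\gamma^{\frac Nq-1}|u|,\qquad [U]_a=\left(\int_{\R^N}U^a\,\frac{dx}{r_\gamma^N}\right)^{1/a}.
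$$
The left hand sides of \eqref{Hardy} and \eqref{CKN} are then $[U]_q^q$ and $[U]_p^q$. By H\"older's inequality,
\begin{equation}\label{interp}
[U]_p\le\max\{[U]_a,[U]_c\}\qquad\text{whenever } a\le p\le c .
\end{equation}
To exponents $1\le q\le p<\infty$ we attach the numbers
\begin{equation}\label{sb}
s=1+p\Big(1-\frac1q\Big),\qquad b=s\Big(\frac Nq-1\Big)-m+1 .
\end{equation}
Note that $q\le s\le p$ and $b=n-q+(s-q)(\frac Nq-1)$.

\begin{lem}\label{lem}
Let $u\in C_0^\infty(\R^N)$ and $\|\nabla u\|_q=1$. Assume that $u$ vanishes near $Y$ or that $b>0$. Then $[U]_a<\infty$ for all $a\ge s$, and
\begin{equation}\label{L1}
|b|\,[U]_s^s\le\sqrt k\,s\,[U]_p^{s-1}.
\end{equation}
If $u$ is also block-radial, then, with a constant $A\ge1$ depending only on $\gamma$,
\begin{equation}\label{L2}
[U]_{sm'}^s\le A\,s\,[U]_p^{s-1}.
\end{equation}
\end{lem}

\begin{proof}
Write $x_i=t_i\omega_i$ with $|\omega_i|=1$ for $i\le k$, and $x_i=t_i$ for $i>k$. Then $t$ ranges over $\Omega=(0,\infty)^k\times\R^{m-k}$, and $r_\gamma^{-N}dx=r_\gamma^{-m}\,dt\,d\omega$. With $w=r_\gamma^b$ and $f=|u|^s$ we have
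$$
[U]_s^s=\iint\frac{wf}{r_\gamma}\,dt\,d\omega,\qquad [U]_{sm'}^{sm'}=\iint(wf)^{m'}dt\,d\omega .
$$
Finiteness of the norms is clear if $u$ vanishes near $Y$. If $b>0$, the first integral converges because $(b-1)\sigma_i>-1$, and $U$ is bounded because $q<N$.

The function $f$ is Lipschitz, and $|\nabla_tf|\le s|u|^{s-1}|\nabla u|$. Since $\frac{s-1}p+\frac1q=1$, H\"older's inequality gives
\begin{equation}\label{rhs}
\iint w|\nabla_tf|\,dt\,d\omega\le s\int_{\R^N}U^{s-1}\,r_\gamma^{N/q}|\nabla u|\,\frac{dx}{r_\gamma^N}\le s\,[U]_p^{s-1}.
\end{equation}

For $i\le k$ we have $\partial_{t_i}w=b\sigma_iw/t_i$, and $wf\to0$ as $t_i\to0$ under either hypothesis. Integrating by parts and summing over $i\le k$, we get
$$
b\int_\Omega\Big(\sum_{i\le k}\frac{\sigma_i}{t_i}\Big)wf\,dt=-\int_\Omega w\sum_{i\le k}\partial_{t_i}f\,dt .
$$
The sum on the left is at least $1/r_\gamma$, by the arithmetic-geometric mean inequality. The sum on the right has modulus at most $\sqrt k\,|\nabla_tf|$. Integration in $\omega$ and \eqref{rhs} give \eqref{L1}.

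Next, for any $i\le m$, integrate $\partial_{t_i}f$ from the point $t$ in a direction in which $w$ does not decrease: towards $t_i=0$ if $b\sigma_i<0$, and towards $t_i=+\infty$ otherwise. In both cases $f$ vanishes at that end of the line. Hence
$$
w(t)f(t)\le g_i:=\int w\,|\nabla_tf|\,dt_i,\qquad i=1,\dots,m .
$$
Multiply these inequalities, extend the $g_i$ by zero, and apply \eqref{Gag}. This yields
$$
\Big(\int_\Omega(wf)^{m'}dt\Big)^{1/m'}\le\int_\Omega w\,|\nabla_tf|\,dt .
$$
If $u$ is block-radial, neither side depends on $\omega$. So \eqref{rhs} gives \eqref{L2} with $A=\max\{1,(\int d\omega)^{-1/m}\}$.
\end{proof}

\section{Proofs of the main results}

\subsection{Inequalities of Hardy type}

\begin{proof}[Proof of Theorems \ref{thm:H} and \ref{thm:H2}]
Let $u\in C_0^\infty(\R^N)$ and $\|\nabla u\|_q=1$. For $p=q$ we have $s=q$ and $b=n-q$, so \eqref{L1} reads
\begin{equation}\label{H1}
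\|u/r_\gamma\|_q\le\frac{\sqrt k\,q}{|q-n|}\qquad\text{if $u$ vanishes near $Y$ or $q<n$.}
\end{equation}
For $i\le k$, apply this to the splitting of $\R^N$ that keeps the $i$th block and cuts all the others into lines. In that splitting $k$, $n$, $r_\gamma$ become $1$, $\gamma_i$, $r_i$. By H\"older's inequality we obtain
\begin{equation}\label{H2}
\|u/r_\gamma\|_q\le\prod_{i\le k}\|u/r_i\|_q^{\sigma_i}\le\prod_{i\le k}\Big(\frac q{|q-\gamma_i|}\Big)^{\sigma_i}
\end{equation}
if $u$ vanishes near $Y$ or $q<\min_{i\le k}\gamma_i$. If $q=\min_{i\le k}\gamma_i$, the last product is infinite and the bound is trivial. The hypothesis of Theorem~\ref{thm:H2} implies $q<n$. Hence \eqref{H1} and \eqref{H2} give \eqref{Hardy} in both theorems.

If $k=1$, then $H=q/|q-n|$. Let $k\ge2$. For $q\le n-\frac12$ the bound in \eqref{H1} is at most $2n\sqrt k$. For $q>n-\frac12$ we have $q-\gamma_i>\frac12$, so $q/(q-\gamma_i)\le1+2\gamma_i\le2n$, and the bound in \eqref{H2} is at most $2n$.
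\end{proof}

\subsection{Inequalities of Caffarelli-Kohn-Nirenberg type}

\begin{proof}[Proof of Theorem \ref{thm:CKN}]
Let $u\in C^\infty_{0,\gamma}(\R^N\setminus Y)$ and $\|\nabla u\|_q=1$. We have to bound $[U]_p$.

\smallskip
\emph{1. The inequality.} The condition $\frac1q-\frac1p\le\frac1m$ is equivalent to $p\le sm'$, so
$$
q\le s\le p\le sm' .
$$
Suppose that $[U]_p>As$. Then \eqref{L2} gives $[U]_{sm'}<[U]_p$, and \eqref{interp} forces both $[U]_p\le[U]_q$ and $[U]_p\le[U]_s$. The first gives $[U]_p\le H$ by Theorem~\ref{thm:H}. The second gives $|b|\,[U]_p\le\sqrt k\,s$ by \eqref{L1}. In all cases, therefore,
\begin{equation}\label{B}
[U]_p\le B(p,q):=\max\Big\{As,\ \min\Big\{H,\frac{\sqrt k\,s}{|b|}\Big\}\Big\}.
\end{equation}
The number $H$ in \eqref{H} is infinite only if $k=1$ and $q=n$. In that case $p>q>1$, so $s>q$ and $b>0$. Thus $B(p,q)<\infty$, and \eqref{CKN} is proved.

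\smallskip
\emph{2. Uniformity of the constant.} Let $q>m$, so that $\kappa=m'(1-\frac1q)>1$. Given $p_0\ge q$, put $s_j=1+p_j(1-\frac1q)$ and $p_{j+1}=s_jm'$. Then $s_{j+1}=1+\kappa s_j$, and so $s_j\ge\kappa^j$. By \eqref{L2} and the inequality $\log s\le\sqrt s$, the numbers $M_j=\max\{A,[U]_{p_j}\}$ satisfy
$$
M_{j+1}\le s_j^{1/s_j}M_j\le\exp(\kappa^{-j/2})\,M_j .
$$
Since $p_j\to\infty$, it follows from \eqref{interp} that
\begin{equation}\label{Moser}
\sup_{p\ge p_0}[U]_p\le\exp\Big(\frac1{1-\kappa^{-1/2}}\Big)\max\{A,[U]_{p_0}\}.
\end{equation}

Now take a set of pairs as in the theorem. By compactness it is enough to find a uniform bound near each point $(\bar p,\bar q)$ of its closure. If $\bar p<\infty$, the function $B$ is finite and continuous at that point. If $\bar p=\infty$, then admissibility and $\bar q\ne m$ give $\bar q>m$, so $\kappa$ stays away from $1$. For $\bar q<\infty$ we use \eqref{Moser} with $p_0=2q$ and $[U]_{2q}\le B(2q,q)$. For $\bar q=\infty$ we use it with $p_0=q$ and $[U]_q\le H$, noting that $H\to1$ as $q\to\infty$.

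\smallskip
\emph{3. The larger spaces.} If $q<\min_{i\le k}\gamma_i$, then $b\ge n-q>0$ for every $p\ge q$. So Lemma~\ref{lem} applies to all $u\in C^\infty_{0,\gamma}(\R^N)$, and Steps 1 and 2 hold with Theorem~\ref{thm:H2} in place of Theorem~\ref{thm:H}.

Finally, let $p\le q^*$ and drop the symmetry. We have $[U]_{q^*}=\|u\|_{q^*}$, and the classical Sobolev inequality \cite{Gag,Nir} states that $\|u\|_{q^*}\le\frac{q(N-1)}{N-q}\|\nabla u\|_q$ for $u\in C_0^\infty(\R^N)$. Since $q<N-1$, Theorem~\ref{thm:H2} and \eqref{interp} give $[U]_p\le\max\{H,N^2\}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Let $u\in C^\infty_{0,\gamma}(\R^N)$ and $\|\nabla u\|_q=1$. Since $1<q<N$, there is $p_0\ge q$ such that $b\ge1$ for all $p\ge p_0$. Lemma~\ref{lem} applies to these $p$. The comparison with $[U]_s$ in Step 1 gives $[U]_{p_0}\le p_0\max\{A,\sqrt k\}$. Then \eqref{Moser} bounds $\sup U\le\liminf_{p\to\infty}[U]_p$, which proves \eqref{Strauss}.

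By \eqref{Strauss}, a sequence in $C^\infty_{0,\gamma}(\R^N)$ that is Cauchy in the gradient norm converges locally uniformly outside $Y$. This gives the continuity. For the last assertion, apply Theorem~\ref{thm:CKN} to the set $\{q\ge m+\delta,\ p\ge2q\}$ and let $p\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
For a fixed nonzero $u\in C^\infty_{0,\gamma}(\R^N\setminus Y)$, the quotient $[U]_p/\|\nabla u\|_q$ is continuous in $(p,q)\in[1,\infty]\times[1,\infty)$, where $[U]_\infty=\sup U$. So it suffices to show that the quotient is unbounded in $u$ at each of the two points.

(i) Write $x=(y,z)\in\R^n\times\R^{m-1}$, so that $r_\gamma=|y|$. Take nonzero $\varphi\in C_0^\infty(\R)$ and $\psi\in C_0^\infty(\R^{m-1})$, with $\psi$ radial, and let $u=\varphi(L^{-1}\log|y|)\,\psi(z/R)$. Then
\begin{gather*}
\int\frac{|u|^n}{|y|^n}\,dx=c_1LR^{m-1},\qquad \int|\nabla_yu|^n\,dx=c_2L^{1-n}R^{m-1},\\
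\int|\nabla_zu|^n\,dx=c_3(L)\,R^{m-1-n},
\end{gather*}
where $c_1,c_2>0$ do not depend on $L$ or $R$. Let first $R\to\infty$ and then $L\to\infty$.

(ii) Fix a ball $D$ with closure in $(0,\infty)^m$, and let $u=v(r_1,\dots,r_m)$ with $v\in C_0^\infty(D)$. On $D$ the weight $r_\gamma$ lies between two positive constants. So at $(p,q)=(\infty,m)$ the quotient is comparable to $\|v\|_\infty/\|\nabla v\|_{L^m(D)}$. This is unbounded, because $W^{1,m}_0(D)$ contains unbounded functions when $m\ge2$.
\end{proof}

\section{Appendix}

Two remarks may help a reader who compares this paper with the arXiv version of \cite{ST}. Neither is used above.

\begin{remark}\rm
The proof of \cite[Theorem 3]{ST} uses the embedding $W^{1,q}(S)\subset L^p(S)$ for the shell $S=\{t\in\Omega:1<r_\gamma<2\}$. This embedding can fail. For $\gamma=(2,2)$ we have $S=\{1<t_1t_2<4\}$, which has width $3/t_1$. Take a nonzero $\varphi\in C_0^\infty(\R)$ and let $R\to\infty$. The norms of $\varphi(t_1-R)$ in $L^p(S)$ and $W^{1,q}(S)$ have the orders $R^{-1/p}$ and $R^{-1/q}$, so there is no embedding for $p>q$.
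\end{remark}

\begin{remark}\rm
Corollary~\ref{cor} disagrees with \cite[Proposition 1]{ST}, which asserts that \eqref{Strauss} fails on $\dot H^{1,3}_{(2,2)}(\R^4)$. In polar coordinates $(r,\theta)$ of the quadrant, the test functions used there are
$$
u_j=\psi(j^2(r-r_0))\,\alpha(j\theta)\,\theta^{-1/6}
$$
with fixed bump functions $\psi$ and $\alpha$. The integral of $|\partial_ru_j|^3$ over $\R^4$ has the order $j^4\cdot j^{-3/2}=j^{5/2}$, and not the stated order $j^{-7/2}$. Hence these functions are not a counterexample.
\end{remark}

\end{document}
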